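\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Maximum Principle Preserving and Energy Stable Schemes of Every Order
for Binary Systems with Long-range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct linear one-step schemes of any order $p$ for the penalized
Allen-Cahn-Ohta-Kawasaki equation which keep the solution in $[0,1]$ and
decrease the original free energy for every time step. The first scheme
performs $p$ sweeps of a Radau method and uses a stabilizer that grows like
$p^3$. The second is an explicit exponential Runge-Kutta method which, at
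every order, needs only the stabilizer of the first order scheme of Xu and
Zhao. Both end with a cut-off, and both have error $O(\tau^p+h^2)$ with no
relation between $\tau$ and $h$. For general gradient flows we obtain
unconditionally energy stable exponential, implicit-explicit, convex
splitting and minimizing movement Runge-Kutta methods of every order. This
answers questions of Fu, Shen and Yang and of Zaitzeff, Esedo\u{g}lu and
Garikipati.
\end{abstract}

\section{Introduction}

The Ohta-Kawasaki model \cite{OK} describes the microphase separation of
diblock copolymers through the competition between a surface energy and a
long-range repulsion. With the volume constraint imposed by a penalty, its
free energy on a periodic box $\TT$, $d=2,3$, is
\begin{equation}\label{eq:pOK}
E^{\rm pOK}[\phi]=\int_{\TT}\frac\epsilon2|\nabla\phi|^2+\frac1\epsilon W(\phi)\ud x
+\frac12\big\langle\K(f(\phi)-\omega),f(\phi)-\omega\big\rangle,
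\end{equation}
where
\[
W(\phi)=18(\phi^2-\phi)^2,\qquad f(\phi)=3\phi^2-2\phi^3,\qquad
\K v=\gamma(-\Delta)^{-1}v+M\int_{\TT}v\ud x .
\]
Here $\epsilon,\gamma,M>0$, $\omega\in(0,1)$, and $(-\Delta)^{-1}$ acts on the
mean-free part of a function. The $L^2$ gradient flow is the penalized
Allen-Cahn-Ohta-Kawasaki (pACOK) equation
\begin{equation}\label{eq:pACOK}
\phi_t=\epsilon\Delta\phi-\epsilon^{-1}W'(\phi)-f'(\phi)\K(f(\phi)-\omega).
\end{equation}
An equation or a scheme is called maximum principle preserving (MPP) if it
propagates the bound $0\le\phi\le1$.

Xu and Zhao \cite{XZ} proved that the first order semi-implicit scheme with
stabilizer $\kappa/\epsilon$ is MPP and decreases \eqref{eq:pOK} for every
time step $\tau$, provided that
\begin{equation}\label{eq:ell}
\frac\kappa\epsilon\ \ge\ \ell:=\frac{L_{W''}}\epsilon
+(L_{f'}^2+\tilde\omega L_{f''})\big(\gamma\|(-\Delta)^{-1}\|+M|\TT|\big).
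\end{equation}
In this formula $L_g=\max_{[0,1]}|g|$, $\tilde\omega=\max\{\omega,1-\omega\}$,
and the operator norm is taken on $L^\infty$. They left higher order schemes
for future work.

We prove three results. First, a simple scheme of any order $p$, with at most
$p^2$ evaluations of the nonlinearity per step, is MPP and energy stable for
all $\tau$ when $\kappa/\epsilon\ge20p^3\ell$ (Theorem~\ref{thm:I}). Second,
and this is the main result, the stabilizer need not grow at all:
\emph{under condition \eqref{eq:ell} itself there is a linear scheme of every
order which is MPP and energy stable for all $\tau$} (Theorems~\ref{thm:II},
\ref{thm:err} and~\ref{thm:full}). This scheme has many more stages, though
their number is polynomial in $p$. Third, the construction applies to general
gradient flows, and its implicit version needs neither convexity nor a
Lipschitz bound for stability (Theorems~\ref{thm:gen} and~\ref{thm:var}).

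The main construction rests on one inequality. A backward Euler substep, with
an explicit correction $r_i$ added to its slope $g_i$, changes the energy by
at most a positive multiple of $\|r_i\|^2-\|g_i\|^2$. So any corrections are
allowed as long as the map $g\mapsto r$ is a contraction. We place the
substeps on a geometric grid. The inaccurate early stages then occupy so
little time that a small correction erases their influence exactly, and each
erasure gains one order.

MPP schemes for the Allen-Cahn equation include the first order scheme of Tang
and Yang \cite{TY} and the first and second order exponential schemes of Du,
Ju, Li and Qiao \cite{DJLQ}, which are also energy stable \cite{FY}. For
exponential schemes for Ohta-Kawasaki type models, see \cite{LQZ} and its
references. Arbitrary order was reached by a cut-off in \cite{LYZ}, with a
modified energy law in \cite{YYZ}, and without postprocessing in \cite{QZZ1}.
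Two works combine the MPP with the original energy law at arbitrary order.
Quan, Wang, Zheng and Zhou \cite{QWZZ} restrict the time step. Cheng, Wang and
Zhao \cite{CWZ} enforce the energy law by a projection, which involves a
nonlinear equation for a multiplier.

For Runge-Kutta methods without such a projection, unconditional decay of a
nonconvex original energy was, to our knowledge, known only up to order three.
This was achieved for convex splitting \cite{SLL}, minimizing movement
\cite{ZEG}, implicit-explicit \cite{FTY} and exponential \cite{FSY} methods.
Whether higher order is possible is asked in \cite[Section~4]{ZEG}. The
existence of an energy stable fourth order exponential method is posed as an
open problem in \cite[Section~3.4]{FSY}. The recent paper \cite{QZZ2} treats
exponential methods of any order under a step restriction, as \cite{HL} does
for implicit methods.

We borrow several ideas. The cut-off is from \cite{LYZ}, the extension of $f$
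by constants from \cite{XZ}, and the use of stages that decrease a minimizing
movement functional from \cite{ZEG}. Gaining one order per sweep is the
principle of deferred correction \cite{DGR}. In Section~\ref{sec:I} we use
standard tools for discontinuous Galerkin time stepping \cite[Chapter~12]{T},
and we compare all stages with a first order increment, as in
\cite{QWZZ,QZZ2}.

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$H=L^2(\TT)$, and $\Pi v=\min\{\max\{v,0\},1\}$ is the cut-off. For a
polynomial $q$ of degree less than $p$ on $[0,t]$, the Legendre expansion and
Markov's inequality give
\begin{equation}\label{eq:poly}
\max|q|\le p\,t^{-1/2}\|q\|_{L^2(0,t)},\qquad \max|q'|\le2p^2t^{-1}\max|q| .
\end{equation}

Section~2 treats the continuous equation. Section~3 introduces the two
time-discrete schemes and proves their stability and convergence. Section~4
covers the fully-discrete case, Section~5 treats general models, and Section~6
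is a summary.

\section{MPP for the continuous dynamics with arbitrary parameters}

Let $A=-\epsilon\Delta$, and define
\[
F(v)=\frac1\epsilon\int_{\TT}W(\Pi v)\ud x
+\frac12\big\langle\K(f(\Pi v)-\omega),f(\Pi v)-\omega\big\rangle,\qquad
E(v)=\frac12\|A^{1/2}v\|^2+F(v).
\]
Then $E(v)=E^{\rm pOK}[v]$ whenever $0\le v\le1$.

\begin{lemma}\label{lem:F}
We have $E(\Pi v)\le E(v)$ for $v\in H^1$. The gradient
\[
F'(v)=\epsilon^{-1}W'(\Pi v)+f'(\Pi v)\K(f(\Pi v)-\omega)
\]
is $\ell$-Lipschitz on $H$. Consequently, with $E'=A+F'$,
\begin{equation}\label{eq:desc}
E(v+y)\le E(v)+\langle E'(v),y\rangle+\tfrac12\langle(A+\ell)y,y\rangle,
\qquad v,y\in D(A).
\end{equation}
\end{lemma}

\begin{proof}
The cut-off leaves $F$ unchanged and does not increase $|\nabla v|$. Since
$W'$ and $f'$ vanish at $0$ and $1$, the functions $W\circ\Pi$ and
$f\circ\Pi$ are $C^1$, with derivatives $W'\circ\Pi$ and $f'\circ\Pi$. This
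gives the formula for $F'$. The nonlocal part of $F'(v)-F'(w)$ equals
\[
\big(f'(\Pi v)-f'(\Pi w)\big)\K(f(\Pi v)-\omega)
+f'(\Pi w)\K\big(f(\Pi v)-f(\Pi w)\big).
\]
The norm of $\K$ on $L^\infty$ is at most $\gamma\|(-\Delta)^{-1}\|+M|\TT|$.
By symmetry and interpolation the same bound holds on $L^2$. Using the first
bound for the first term and the second for the second term gives the
constant $\ell$. Integration along a segment gives \eqref{eq:desc}.
\end{proof}

In \cite[Theorem~2.1]{XZ} the MPP is proved under the hypothesis
$\epsilon\tilde\omega(\gamma\|(-\Delta)^{-1}\|+M|\TT|)\le6$. An elementary
argument removes it.

\begin{theorem}\label{thm:cont}
Let $\phi_0\in H^1$ and $0\le\phi_0\le1$. For all $\epsilon,\gamma,M>0$,
equation \eqref{eq:pACOK} has a unique bounded global solution, and
$0\le\phi\le1$.
\end{theorem}

\begin{proof}
As $F'$ is globally Lipschitz, $\phi_t+A\phi+F'(\phi)=0$ has a solution in
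$H^1(0,T;L^2)\cap L^2(0,T;H^2)$ for every $T$. The function $F'(\phi)$
vanishes wherever $\zeta=\phi-\Pi\phi$ does not. Testing with $\zeta$ gives
$\frac12\frac{\rm d}{{\rm d}t}\|\zeta\|^2=-\epsilon\|\nabla\zeta\|^2\le0$.
Hence $\zeta=0$, and $\phi$ solves \eqref{eq:pACOK}. Uniqueness among bounded
solutions follows from Gronwall's inequality.
\end{proof}

\section{Time-discrete schemes: MPP and energy stability at every order}

Put
\[
\sigma=\kappa/\epsilon>0,\qquad L=A+\sigma,\qquad Z=\tau L,\qquad
G(v)=\sigma v-F'(v),
\]
so that \eqref{eq:pACOK} reads $\phi_t+L\phi=G(\phi)$. We describe one step,
starting from $u=\phi^n$. The variable $t\in[0,1]$ is time within the step,
measured in units of $\tau$.

\paragraph{Scheme I.}
Let $0<c_1<\dots<c_p=1$ be the Radau nodes. Their quadrature rule has positive
weights and is exact up to degree $2p-2$. We identify a vector $(y_j)_{j=1}^p$
with its interpolating polynomial $y$ of degree less than $p$. The Radau IIA
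matrix maps $y$ to $(\int_0^{c_j}y)_j$. Let $D$ be its inverse. Starting from
$U^0\equiv u$, compute
\begin{equation}\label{eq:I}
D(U^k-u)+ZU^k=\tau G(U^{k-1}),\quad k=1,\dots,p,\qquad \phi^{n+1}=\Pi U^p(1),
\end{equation}
where $G$ acts on the nodal values. Each sweep is a $p\times p$ linear system
for each Fourier mode. For $p=1$ the sweep is the scheme of \cite{XZ}.

\paragraph{Scheme II.}
Let $p\ge2$ and $\eta=c_0p^{-7}$, where $c_0\in(0,\frac1{12}]$ is the absolute
constant of Lemma~\ref{lem:key}. Set
\[
m=\lceil2\eta^{-1}\log(1/\eta)\rceil,\qquad s=(p-1)m+1,\qquad
t_i=(1-\eta)^{s-i}\quad(0\le i\le s).
\]
The substep lengths are $\mu_0=t_0$ and $\mu_i=t_i-t_{i-1}=\eta t_i$ for
$i\ge1$. Note that $(1-\eta)^m\le\eta^2$. Divide the indices $1,\dots,s$ into
the layers
\[
I_k=\{i\le s:\ (k-1)m<i\le km\},\qquad k=1,\dots,p,
\]
so that $I_p=\{s\}$. For $k\ge2$ the first index of $I_k$ is called a
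\emph{restart}.

For an $H$-valued polynomial $q$, let
\[
V[q](t)=e^{-tZ}u+\tau\int_0^te^{-(t-t')Z}q(t')\ud t' .
\]
For $j\ge1$, define its backward Euler defect $d_j[q]$ by
\begin{equation}\label{eq:defect}
(1+\mu_jZ)V[q](t_j)=V[q](t_{j-1})+\tau\mu_j\big(q(t_j)+d_j[q]\big).
\end{equation}
Start with $N_0=G(u)$ and $U_0=V[N_0](t_0)$. For $i=1,\dots,s$, with
$i\in I_k$ and $a=(k-2)m$, perform the following operations.
\begin{enumerate}
\item[(a)] \emph{Fit.} If $k=1$, let $q_i$ be the constant
$t_{i-1}^{-1}\sum_{0\le j<i}\mu_jN_j$. If $k\ge2$, let $q_i$ be the polynomial
of degree less than $p$ that minimizes $\sum_{a<j<i}\mu_j\|N_j-q(t_j)\|^2$.
\item[(b)] \emph{Correct.} If $i$ is not a restart, let
$\hat U_{i-1}=U_{i-1}$. If it is, recompute the preceding layer by
\[
\hat U_a=V[q_i](t_a),\qquad
(1+\mu_jZ)\hat U_j=\hat U_{j-1}+\tau\mu_j\big(N_j+d_j[q_i]\big)\quad(a<j<i).
\]
In both cases set $Y_i=\hat U_{i-1}+\tau\mu_id_i[q_i]$.
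\item[(c)] \emph{Iterate.} With $X_0=U_{i-1}$, solve
\[
(1+\mu_iZ)X_\nu=Y_i+\tau\mu_iG(X_{\nu-1}),\qquad\nu=1,\dots,p,
\]
and set $U_i=X_p$ and $N_i=G(X_{p-1})$.
\end{enumerate}
Finally let $\phi^{n+1}=\Pi U_s$. One step uses at most $ps+1=O(p^9\log p)$
evaluations of $G$. All other operations before the cut-off are linear
combinations and Fourier multipliers.

\medskip
Both schemes are MPP by construction. What has to be shown is that they are
also energy stable and of order $p$. In both, the value before the cut-off is
obtained by applying a resolvent of $Z$ to a continuous function of $u\in H$.
It therefore depends continuously on $u$ as an element of $D(A)$. By density,
it is enough to prove the energy inequalities before the cut-off for
$u\in D(A)$.

\subsection{Stability of Scheme I}\label{sec:I}

For polynomials of degree less than $p$, write $(y,v)=\int_0^1yv$ and
$\tn y^2=(y,y)$. These integrals equal the Radau sums of the nodal values. We
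use the same notation for $H$-valued polynomials. The polynomial
$\int_0^tDy$ has degree at most $p$ and agrees with $y$ at the nodes.
Integration by parts and exactness of the quadrature give
\begin{equation}\label{eq:DG}
(Dy,v)=y(1)v(1)-\int_0^1yv'=\int_0^1y'v+y(0)v(0).
\end{equation}
In particular $(Dy,1)=y(1)$ and $2(Dy,y)=y(1)^2+y(0)^2$. If $(D+z)y=\zeta$
with $z>0$, it follows that $\tn\zeta^2\ge\tn{Dy}^2+z^2\tn y^2$. Also
$|y(c_j)|\le\tn{Dy}$ for each $j$. Together with \eqref{eq:poly} this gives
\begin{equation}\label{eq:res}
\tn y\le\frac{\tn\zeta}{\max\{1,z\}},\qquad |y(1)|\le\tn\zeta,\qquad
|y(1)|\le\frac{p\,\tn\zeta}{\max\{1,z\}} .
\end{equation}

The next lemma says that, when $F'$ is constant, the sweeps dissipate energy
with a margin independent of $p$.

\begin{lemma}\label{lem:lin}
For $z>0$ and $0\le x\le1$ let
$\psi=\sum_{j=0}^{p-1}(xz)^j\,[(D+z)^{-j-1}1](1)$. Then
\[
\psi-\tfrac12(1-x)z\psi^2\ge\frac1{2(1+2z)},\qquad
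0<\psi\le\frac{2p}{\max\{1,z\}} .
\]
Moreover $R(z):=1-z[(D+z)^{-1}1](1)$ satisfies $|R(z)|\le1$.
\end{lemma}

\begin{proof}
For $j\ge-1$ put $v_j=z^{j+1}(D+z)^{-j-1}1$, $\bar v_j=1-v_j$ and
$\alpha_j=v_j(1)$. Then $\bar v_{-1}=0$, and
$Dv_j=z(\bar v_j-\bar v_{j-1})$ for $j\ge0$. Testing with $\bar v_j$ gives
\[
\alpha_j-\tfrac12\alpha_j^2=\tfrac12v_j(0)^2+z(\bar v_j-\bar v_{j-1},\bar v_j).
\]
Let $S_k=\sum_{j=0}^k(\alpha_j-\frac12\alpha_j^2)$. Since
\[
2\sum_{j=0}^k(\bar v_j-\bar v_{j-1},\bar v_j)
=\tn{\bar v_k}^2+\sum_{j=0}^k\tn{\bar v_j-\bar v_{j-1}}^2\ge\tn{\bar v_0}^2,
\]
we have $S_k\ge S_0/2$, where
\[
S_0=\tfrac12(1-R^2)=\tfrac12v_0(0)^2+z\tn{\bar v_0}^2,\qquad R=\bar v_0(1).
\]
Next test $Dv_0=z\bar v_0$ with $t\bar v_0'(t)$. By \eqref{eq:DG},
\[
-\int_0^1t(\bar v_0')^2=\tfrac z2\big(R^2-\tn{\bar v_0}^2\big),
\]
so $R^2\le\tn{\bar v_0}^2$. Hence $1-R^2\ge2zR^2$, which gives
$R^2\le1/(1+2z)$ and $S_0\ge z/(1+2z)$.

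Let $\Psi=z\psi=\sum_{j<p}x^j\alpha_j$. The Cauchy-Schwarz inequality gives
$(1-x)\Psi^2\le\sum x^j\alpha_j^2$. By Abel summation,
\[
\Psi-\tfrac12(1-x)\Psi^2\ge\sum_{j<p}x^j\big(\alpha_j-\tfrac12\alpha_j^2\big)
\ge\min_kS_k\ge\frac z{2(1+2z)} .
\]
This proves the first claim and $\psi>0$. It also gives
$\Psi^2\le p\sum x^j\alpha_j^2\le2p\Psi$, so $\psi\le2p/z$. Finally, each of
the $p$ terms of $\psi$ is at most $1$ by \eqref{eq:res}.
\end{proof}

\begin{theorem}\label{thm:I}
Let $p\ge1$, $\phi^0\in H^1$ and $0\le\phi^0\le1$. If
$\max\{1/\tau,\kappa/\epsilon\}\ge20p^3\ell$, then Scheme I satisfies
$0\le\phi^n\le1$ and $E^{\rm pOK}[\phi^{n+1}]\le E^{\rm pOK}[\phi^n]$ for all
$n$.
\end{theorem}

\begin{proof}
Let $w=-\tau E'(u)$, $\Lambda=\max\{1,Z\}$, $\lambda=\max\{1,\tau\sigma\}$ and
$\xi=\Lambda^{-1}w$. Then $\Lambda\ge\lambda\ge20p^3\tau\ell$. By the spectral
theorem, the scalar bounds above apply with $z=Z$.

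The increments $y^k=U^k-u$ satisfy $y^0=0$ and
\[
(D+Z)y^k=w+\tau\sigma y^{k-1}+\chi^{k-1},\qquad
\chi^k=\tau\big(F'(u)-F'(U^k)\big).
\]
Here $\tn{\chi^k}\le\tau\ell\tn{y^k}$. By \eqref{eq:res},
$\tn{y^k}\le\|\xi\|+(1+\tau\ell/\lambda)\tn{y^{k-1}}$, and so
$\tn{y^k}\le2k\|\xi\|$ for $k\le p$.

Let $\tilde y^k$ solve the same recursion with $\chi=0$. Then
$\tilde y^p(1)=\psi w$, where $\psi$ is the function of Lemma~\ref{lem:lin}
evaluated at $z=Z$, $xz=\tau\sigma$. Thus $(1-x)z$ becomes $\tau A$. The
residuals $\zeta^k=(D+Z)(y^k-\tilde y^k)$ satisfy $\zeta^1=0$ and
$\zeta^k=\tau\sigma(D+Z)^{-1}\zeta^{k-1}+\chi^{k-1}$. Hence
$\tn{\zeta^p}\le p(p-1)\tau\ell\|\xi\|$. For $e=y^p(1)-\psi w$, the last bound
in \eqref{eq:res} gives
\[
\|\Lambda e\|\le p^2(p-1)\tau\ell\|\xi\|,\qquad \|e\|\le\|\xi\|/20 .
\]
Lemma~\ref{lem:lin} gives $\psi-\frac12\tau A\psi^2\ge(6\Lambda)^{-1}$,
$|1-\tau A\psi|\le1$ and $\|\psi w\|\le2p\|\xi\|$. Therefore \eqref{eq:desc}
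yields
\begin{align*}
\tau\big(E(U^p(1))-E(u)\big)
&\le-\big\langle(\psi-\tfrac12\tau A\psi^2)w,w\big\rangle
-\big\langle(1-\tau A\psi)w,e\big\rangle
+\tfrac\tau2\langle Ae,e\rangle+\tfrac{\tau\ell}2\|\psi w+e\|^2\\
&\le-\tfrac16\langle\Lambda\xi,\xi\rangle
+\Big[\tfrac{41}{40}p^2(p-1)+\tfrac12\big(2p+\tfrac1{20}\big)^2\Big]
\tau\ell\|\xi\|^2\\
&\le-\big(\lambda/6-3p^3\tau\ell\big)\|\xi\|^2\le0 .
\end{align*}
By Lemma~\ref{lem:F}, the cut-off does not increase $E$.
\end{proof}

\subsection{Stability of Scheme II}

Put $U_{-1}=Y_0=u$. For $0\le i\le s$ define the slopes and corrections
\begin{equation}\label{eq:gr}
g_i=\frac{U_i-Y_i}{\tau\mu_i},\qquad r_i=\frac{Y_i-U_{i-1}}{\tau\mu_i},
\end{equation}
and write $\|g\|_\mu^2=\sum_{i=0}^s\mu_i\|g_i\|^2$. Operation (c) gives
\begin{equation}\label{eq:Ui}
(1+\mu_iZ)U_i=Y_i+\tau\mu_iN_i,\qquad i\ge1 .
\end{equation}
The following lemma is the heart of the construction. It does not involve the
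nonlinearity.

\begin{lemma}\label{lem:key}
There is an absolute constant $c_0>0$ with the following property. Let $Z\ge0$
be self-adjoint, $u\in D(Z)$, and let $N_0,\dots,N_s\in H$ be arbitrary.
Define $U_0=V[N_0](t_0)$, and define $Y_i,U_i$ by {\rm(a)}, {\rm(b)} and
\eqref{eq:Ui}. Then $\|r\|_\mu\le\frac13\|g\|_\mu$.
\end{lemma}

\begin{proof}
Replace $N_j$ and $q_i$ by $N_j-\tau^{-1}Zu$ and $q_i-\tau^{-1}Zu$, and replace
each state $U$ by $(U-u)/\tau$. This leaves $g$ and $r$ unchanged and reduces
the claim to $u=0$, $\tau=1$. By the spectral theorem we may also assume
$H=\mathbb R$ and $Z=z\ge0$. Let $\Gamma=\|g\|_\mu+\|r\|_\mu$. In this proof
$C$ denotes absolute constants.

\emph{Step 1: the fits.} Since $U_i-U_{i-1}=\mu_i(g_i+r_i)$, we have
\begin{equation}\label{eq:Ubound}
|U_i|\le\sqrt{t_i}\,\Gamma .
\end{equation}
For $j\ge1$, \eqref{eq:Ui} says that $N_j=g_j+zU_j$. For $j=0$ we have
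$N_0=g_0x/(1-e^{-x})$ with $x=zt_0$, and $x/(1-e^{-x})\le1+x$. Thus
$|N_j|\le|g_j|+z|U_j|$ for all $j$, and
\[
\Big(\sum_{j\le i}\mu_jN_j^2\Big)^{1/2}\le(1+zt_i)\Gamma .
\]
Let $Q_i=\max_{[0,t_i]}|q_i|$. If $i\in I_k$ with $k\ge2$, then
$t_a\le t_{a+1}\le\eta^2t_i$. We compare $\int q_i^2$ with its Riemann sum on
$[t_a,t_{i-1}]$ and use \eqref{eq:poly}:
\[
\frac{t_iQ_i^2}{p^2}\le\int_0^{t_i}q_i^2
\le\sum_{a<j<i}\mu_jq_i(t_j)^2+(\eta^2+\eta+4p^2\eta)\,t_iQ_i^2 .
\]
Since $12p^4\eta\le1$, the last term is at most half of the left side. The sum
is at most $\sum_{j\le i}\mu_jN_j^2$, because a least squares fit is an
orthogonal projection. Hence
\begin{equation}\label{eq:Q}
Q_i\le\sqrt2\,p\,(1+zt_i)\,t_i^{-1/2}\,\Gamma .
\end{equation}
For $i\in I_1$ the same bound follows from the Cauchy-Schwarz inequality.

\emph{Step 2: the defects.} Let $V=V[q_i]$ and $0<t\le t_i$. Differentiating
$V'+zV=q_i$ gives
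\begin{align*}
V''(t)&=q_i'(t)-ze^{-zt}q_i(0)-z\int_0^te^{-z(t-t')}q_i'(t')\ud t'\\
&=e^{-zt}\big(q_i'(0)-zq_i(0)\big)+\int_0^te^{-z(t-t')}q_i''(t')\ud t' .
\end{align*}
By \eqref{eq:poly}, the first expression yields $t|V''|\le Cp^2Q_i$, and the
second yields $t|V''|\le Cp^4Q_i/(1+zt)$. Now
$d_j[q_i]=(V(t_j)-V(t_{j-1}))/\mu_j-V'(t_j)$ and $\mu_j=\eta t_j$. Taylor's
formula therefore gives
\begin{equation}\label{eq:d}
|d_j[q_i]|\le C\eta\,Q_i\min\Big\{p^2,\frac{p^4}{1+zt_j}\Big\},
\qquad1\le j\le i .
\end{equation}
In particular, by \eqref{eq:Q},
\begin{equation}\label{eq:dii}
|d_i[q_i]|\le C\eta\,t_i^{-1/2}\,\Gamma\min\{p^3(1+zt_i),\,p^5\}.
\end{equation}

\emph{Step 3: the restarts.} We have $r_0=0$ and $r_i=d_i[q_i]+J_i/\mu_i$ for
$i\ge1$, where $J_i=\hat U_{i-1}-U_{i-1}$ vanishes unless $i$ is a restart.
Let $i$ be a restart. Subtract $(1+\mu_jz)U_j=U_{j-1}+\mu_j(N_j+r_j)$ from the
recursion in (b). The $N_j$ cancel, and
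\begin{equation}\label{eq:J}
J_i=\beta_{a+1}\big(V[q_i](t_a)-U_a\big)
+\sum_{a<j<i}\mu_j\beta_j\big(d_j[q_i]-r_j\big),\qquad
\beta_j=\prod_{l=j}^{i-1}\frac1{1+\mu_lz}.
\end{equation}
Since $t_{i-1}-t_a\ge t_i/2$ and $z\mu_j\beta_j=\beta_{j+1}-\beta_j$, the
weights satisfy
\[
\beta_j\le1,\qquad\beta_{a+1}\le\frac2{1+zt_i},\qquad
z\sum_j\mu_j\beta_j\le1,\qquad\sum_j\mu_j\beta_j\le\frac{2t_i}{1+zt_i}.
\]
Using \eqref{eq:Ubound}, \eqref{eq:Q}, \eqref{eq:d} and
$t_{a+1}\le\eta^2t_i$, we find
\begin{align*}
\beta_{a+1}|V[q_i](t_a)|&\le\beta_{a+1}t_aQ_i\le C\eta^2p\sqrt{t_i}\,\Gamma,\\
|U_a|+\mu_{a+1}|r_{a+1}|&\le2\sqrt{t_{a+1}}\,\Gamma\le2\eta\sqrt{t_i}\,\Gamma,\\
\sum_{a<j<i}\mu_j\beta_j|d_j[q_i]|&\le C\eta p^3\sqrt{t_i}\,\Gamma .
\end{align*}
The indices $a+1<j<i$ are not restarts, so $r_j=d_j[q_j]$ for them. By
\eqref{eq:dii} and $\sum_{j\le i}\mu_jt_j^{-1/2}\le2\sqrt{t_i}$,
\[
\sum_{a+1<j<i}\mu_j\beta_j|r_j|
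\le C\eta p^3\Gamma\sum_{a<j<i}\mu_j\beta_j\big(t_j^{-1/2}+z\sqrt{t_i}\big)
\le C\eta p^3\sqrt{t_i}\,\Gamma .
\]
This accounts for every term of \eqref{eq:J}. Hence
$J_i^2/\mu_i\le C\eta p^6\Gamma^2$.

\emph{Step 4: summation.} There are $p-1$ restarts, and
$\sum_{i\ge1}\mu_i/t_i=s\eta\le Cp\log(1/\eta)$. By \eqref{eq:dii} and Step 3,
\[
\|r\|_\mu^2\le C\big(\eta^2p^{11}\log(1/\eta)+\eta p^7\big)\Gamma^2 .
\]
With $\eta=c_0p^{-7}$, the bracket tends to zero as $c_0\to0$, uniformly in
$p$. Fix $c_0$ so small that $\|r\|_\mu\le\Gamma/4$. This is the claim.
\end{proof}

\begin{theorem}\label{thm:II}
Let $p\ge2$, $\phi^0\in H^1$ and $0\le\phi^0\le1$, and assume \eqref{eq:ell}.
Then for every $\tau>0$ and all $n$, Scheme II satisfies $0\le\phi^n\le1$ and
\begin{equation}\label{eq:law}
E^{\rm pOK}[\phi^{n+1}]+\frac1{4\tau}\|\phi^{n+1}-\phi^n\|^2
\le E^{\rm pOK}[\phi^n].
\end{equation}
\end{theorem}

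\begin{proof}
Let $\Phi_i(v)=E(v)+\|v-Y_i\|^2/(2\tau\mu_i)$. For $i\ge1$, operation (c)
reads
\[
\big((\tau\mu_i)^{-1}+A+\sigma\big)(X_\nu-X_{\nu-1})=-\Phi_i'(X_{\nu-1}).
\]
As $\sigma\ge\ell$, inequality \eqref{eq:desc} gives
$\Phi_i(X_\nu)\le\Phi_i(X_{\nu-1})$. Hence $\Phi_i(U_i)\le\Phi_i(U_{i-1})$,
that is,
\begin{equation}\label{eq:stage}
E(U_i)-E(U_{i-1})\le\frac{\tau\mu_i}2\big(\|r_i\|^2-\|g_i\|^2\big).
\end{equation}
For $i=0$ put $x=\mu_0Z$. Then $E'(u)=-x(1-e^{-x})^{-1}g_0$, and
\eqref{eq:desc} gives
\[
E(U_0)-E(u)\le-\tau\mu_0\big\langle\tfrac x2\coth(\tfrac x2)\,g_0,g_0\big\rangle
\le-\tau\mu_0\|g_0\|^2 .
\]
So \eqref{eq:stage} holds for $i=0$ as well. We sum over $i$ and apply
Lemma~\ref{lem:key}. Since $\sum\mu_i=1$, we get
\[
E(U_s)-E(u)\le-\tfrac49\tau\|g\|_\mu^2,\qquad
\|U_s-u\|\le\tau\big(\|g\|_\mu+\|r\|_\mu\big)\le\tfrac43\tau\|g\|_\mu .
\]
Therefore
\begin{equation}\label{eq:lawpre}
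E(U_s)+\frac1{4\tau}\|U_s-u\|^2\le E(u).
\end{equation}
The cut-off increases neither $E$ nor the distance to $u=\Pi u$.
\end{proof}

\subsection{Error estimate for the time-discrete schemes}\label{sec:err}

We allow a residual $\varrho\ge0$, which will later be the spatial truncation
error. Let $v\in C^{p+1}([0,T];H)\cap C([0,T];D(A))$ and
$\hat G\in C^p([0,T];H)$ satisfy
\begin{equation}\label{eq:ref}
0\le v\le1,\qquad\|v'+Lv-\hat G\|+\|G(v)-\hat G\|\le\varrho\quad\text{on }[0,T].
\end{equation}
In this subsection $C$ depends on $p,\sigma,\ell,T$ and the norms of $v$ in
$C^{p+1}([0,T];H)$ and $\hat G$ in $C^p([0,T];H)$. It does not depend on $A$,
$\tau$ or $\varrho$. Let $(n+1)\tau\le T$, and put
\[
e^n=\phi^n-v(n\tau),\qquad\delta=\|e^n\|+\tau^p+\varrho .
\]
We claim that both schemes satisfy
\begin{equation}\label{eq:onestep}
\|e^{n+1}\|\le\|e^n\|+C\tau\delta .
\end{equation}
The cut-off does not increase the distance to $v$, so it suffices to estimate
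the value before the cut-off.

\emph{Scheme I.} Let $\hat v=(v(n\tau+c_j\tau))_j$. The vector
$D(\hat v-v(n\tau))$ equals $\tau(v'(n\tau+c_j\tau))_j$ when $v$ is a
polynomial of degree at most $p$. In general the two differ by
$O(\tau^{p+1})$. So $\mathcal E^k=U^k-\hat v$ satisfies
\[
(D+Z)\mathcal E^k=(D1)e^n+\zeta^k,\qquad
\tn{\zeta^k}\le C\tau\big(\tn{\mathcal E^{k-1}}+\delta\big).
\]
The polynomial $(D+z)^{-1}D1=1-z(D+z)^{-1}1$ has norm at most $2$ and takes
the value $R(z)$ at $t=1$. Starting from $\tn{\mathcal E^0}\le C(\delta+\tau)$,
induction and \eqref{eq:res} give
$\tn{\mathcal E^k}\le C(\delta+\tau^{k+1})$. Hence
$\tn{\zeta^p}\le C\tau\delta$ and
$\|\mathcal E^p(1)\|\le\|R(Z)e^n\|+C\tau\delta$. As $|R|\le1$, this proves
\eqref{eq:onestep}.

\emph{Scheme II.} Let $q^*$ be the Taylor polynomial of degree $p-1$ of
$t\mapsto\hat G(n\tau+t\tau)$ at $0$, and let $V^*=V[q^*]$. Duhamel's formula
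and \eqref{eq:ref} give, for $0\le t\le1$ and all $X\in H$,
\begin{equation}\label{eq:Vstar}
\|V^*(t)-v(n\tau+t\tau)\|\le\|e^n\|+C\tau\delta,\qquad
\|G(X)-q^*(t)\|\le C\big(\|X-V^*(t)\|+\delta\big).
\end{equation}
Let $i\in I_k$ with $k\ge2$. The fit reproduces $q^*$, so $q_i-q^*$ is a
bounded linear function of the residuals $N_j-q^*(t_j)$, $a<j<i$. The same
holds for $(V[q_i]-V^*)/\tau$ and, by the argument for \eqref{eq:d}, for
$d_j[q_i]-d_j[q^*]$, uniformly in $Z$. Now subtract \eqref{eq:defect} with
$q=q^*$ from the recursions in (b) and (c). At the restart of $I_k$, the
recursion begins from a value of $V[\,\cdot\,]$ and not from $U_a$, so no
residual with $j\le a$ enters. Writing
$\varepsilon_\nu=\|X_\nu-V^*(t_i)\|$, we obtain
\begin{equation}\label{eq:star}
\varepsilon_\nu\le C\tau\Big(\max_{a<j<i}\|N_j-q^*(t_j)\|
+\|G(X_{\nu-1})-q^*(t_i)\|\Big).
\end{equation}
For $k=1$ we argue in the same way with the constant $q^*(0)$ in place of
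$q^*$. This gives \eqref{eq:star} with the maximum over $0\le j<i$ and an
additional term $C\tau^2$.

We show by induction on $i$ that
\begin{equation}\label{eq:levels}
\|U_i-V^*(t_i)\|\le C\tau(\delta+\tau^k),\qquad
\|N_i-q^*(t_i)\|\le C(\delta+\tau^{k+1}),\qquad i\in I_k .
\end{equation}
For $i=0$ the two left sides are at most $C\tau(\delta+\tau)$ and
$C(\delta+\tau)$. Let $i\in I_k$. All residuals in the maximum in
\eqref{eq:star} are at most $C(\delta+\tau^k)$ by the induction hypothesis.
Thus
\[
\varepsilon_0\le C(\delta+\tau),\qquad
\varepsilon_\nu\le C\tau(\delta+\tau^k+\varepsilon_{\nu-1}).
\]
It follows that $\varepsilon_\nu\le C\tau(\delta+\tau^k+\tau^\nu)$ for
$\nu\ge1$. Since $\tau^p\le\delta$, the cases $\nu=p$ and $\nu=p-1$ give
\eqref{eq:levels}. For $i=s\in I_p$ we get $\|U_s-V^*(1)\|\le C\tau\delta$, and
\eqref{eq:onestep} follows from \eqref{eq:Vstar}.

Applying the discrete Gronwall inequality to \eqref{eq:onestep}, we arrive at
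the following result.

\begin{theorem}\label{thm:err}
Under \eqref{eq:ref}, Schemes I and II satisfy
\[
\|\phi^n-v(n\tau)\|\le C\big(\|\phi^0-v(0)\|+\tau^p+\varrho\big),\qquad n\tau\le T .
\]
In particular, suppose that the solution in Theorem~\ref{thm:cont} has
$\phi\in C^{p+1}([0,T];L^2)$ and $G(\phi)\in C^p([0,T];L^2)$, and let
$\phi^0=\phi_0$. Then $\|\phi^n-\phi(n\tau)\|\le C\tau^p$.
\end{theorem}

\begin{remark}
The solution may touch $0$ and $1$. The proof uses only the Lipschitz
continuity of $G$ and its smoothness along the exact solution, where
$\Pi\phi=\phi$.
\end{remark}

\section{Fully-discrete schemes: MPP, energy stability and convergence}

Let $H$ now be the space of periodic functions on a uniform grid of mesh size
$h$, with the discrete $L^2$ norm $\|\cdot\|_h$. Replace $\Delta$ by the
central difference Laplacian $\Delta_h$, and integrals by grid sums. This
defines $E_h^{\rm pOK}$, $L_h$, $G_h$ and the fully-discrete Schemes I and II.
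Let $\ell_h$ be the constant in \eqref{eq:ell} with $\Delta_h$ in place of
$\Delta$.

\begin{theorem}\label{thm:full}
Let $0\le\phi_h^0\le1$. Assume $\kappa/\epsilon\ge20p^3\ell_h$ for Scheme I,
and $\kappa/\epsilon\ge\ell_h$ for Scheme II. Then for all $\tau$, $h$ and
$n$,
\[
0\le\phi_h^n\le1,\qquad E_h^{\rm pOK}[\phi_h^{n+1}]\le E_h^{\rm pOK}[\phi_h^n].
\]
Moreover $\sup_h\ell_h<\infty$, so $\kappa$ can be chosen independently of
$h$. With such a choice, suppose that the solution in Theorem~\ref{thm:cont}
is smooth on $[0,T]\times\TT$ and that $\phi_h^0$ is the restriction of
$\phi_0$. Then
\[
\|\phi_h^n-\phi(n\tau)\|_h\le C(\tau^p+h^2),\qquad n\tau\le T,
\]
with $C$ independent of $\tau$ and $h$.
\end{theorem}

\begin{proof}
The form $\langle-\Delta_hv,v\rangle_h$ is a positive combination of squared
differences of grid values, so $\Pi$ does not increase it. Hence
Lemma~\ref{lem:F} holds on the grid with $\ell_h$. The proofs of
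Theorems~\ref{thm:I}, \ref{thm:II} and~\ref{thm:err} use only that lemma, the
nonexpansiveness of $\Pi$, and the fact that $A\ge0$ is self-adjoint. They
therefore apply unchanged.

The eigenvalue of $-\Delta_h$ at a grid frequency $k\ne0$ is at least
$c|k|^2$, and $\sum_{k\ne0}|k|^{-4}<\infty$ for $d\le3$. By the Cauchy-Schwarz
inequality, $\max|(-\Delta_h)^{-1}w|\le C\|w\|_h$ uniformly in $h$. This
bounds $\ell_h$.

For smooth $w$ with mean $\bar w$, the function $\chi=(-\Delta)^{-1}w$
satisfies $-\Delta_h\chi=w-\bar w+O(h^2)$ on the grid, and its grid mean is
$O(h^2)$. Thus $(-\Delta_h)^{-1}w=\chi+O(h^2)$. Let $v$ and $\hat G$ be the
grid restrictions of $\phi$ and $G(\phi)$. It follows that
$G_h(v)-\hat G=O(h^2)$, and also $v'+L_hv-\hat G=O(h^2)$. Now apply
Theorem~\ref{thm:err} with $\varrho=Ch^2$.
\end{proof}

\section{Schemes of every order for general models}

The argument just used gives the following abstract statement.

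\begin{theorem}\label{thm:gen}
Let $A\ge0$ be self-adjoint on a Hilbert space $H$, let $F$ have an
$\ell$-Lipschitz gradient, and let $E(v)=\frac12\|A^{1/2}v\|^2+F(v)$.
\begin{enumerate}
\item[(i)] Omit the cut-off. For every $\tau>0$, Scheme I does not increase
$E$ if $\sigma\ge20p^3\ell$, and Scheme II satisfies \eqref{eq:lawpre} if
$\sigma\ge\ell$. The estimate of Theorem~\ref{thm:err} holds without the
condition $0\le v\le1$.
\item[(ii)] Scheme II without the cut-off is an explicit, equilibrium
preserving exponential Runge-Kutta method for $u'+Lu=G(u)$.
\item[(iii)] If $H$ is an $L^2$ space and $E\circ\Pi\le E$, then
Theorems~\ref{thm:I}, \ref{thm:II} and~\ref{thm:err} hold for the schemes with
cut-off, with $E$ in place of $E^{\rm pOK}$ and $D(A^{1/2})$ in place of $H^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) are proved in Section~3. For (ii), each stage at the node
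$t_i$ is a linear function of $u$ and of earlier values of $G$, and its
coefficients are bounded functions of $Z$. If all these values of $G$ equal
the same $N$, then every fit equals $N$, and \eqref{eq:defect} shows that the
stage equals $V[N](t_i)$. So the stage has the form
\[
e^{-t_iZ}u+\tau\sum_ja_j(Z)G(X^{(j)}),\qquad\sum_ja_j(z)=\frac{1-e^{-t_iz}}z,
\]
where the $X^{(j)}$ are $u$ and the earlier stages.
\end{proof}

Parts (i) and (ii) solve the existence problem of \cite{FSY} for $L^2$
gradient flows at every order, with the stabilizer $\sigma\ge\ell$ used there.
Our coefficients $a_j$ involve resolvents as well as the usual
$\varphi$-functions.

Part (iii) covers the general binary systems of \cite[Section~5]{XZ}. Indeed,
the proof of Lemma~\ref{lem:F} works for any symmetric $\K$ that is bounded on
$L^\infty$, whether or not it is positive. A solvation term
$\int f(\phi)P\ud x$ with bounded $P$ only adds $L_{f''}\|P\|_{L^\infty}$ to
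$\ell$.

\medskip
Methods with constant coefficients come from Lemma~\ref{lem:key} with $Z=0$. In
that case $g_j=N_j$ for all $j$, and operations (a), (b) define a strictly
lower triangular real matrix $B$ with
\begin{equation}\label{eq:B}
r=Bg,\qquad\|Bg\|_\mu\le\tfrac13\|g\|_\mu .
\end{equation}
Let $E$ be any functional on a Hilbert space. Starting from $U_{-1}=u$, set
for $i=0,\dots,s$
\[
Y_i=U_{i-1}+\tau\mu_i\sum_{j<i}B_{ij}g_j,\qquad g_i=\frac{U_i-Y_i}{\tau\mu_i},
\]
where $U_i$ is chosen in one of two ways.
\begin{enumerate}
\item[(M)] $U_i$ minimizes $\Phi_i(v)=E(v)+\|v-Y_i\|^2/(2\tau\mu_i)$. We assume
that a minimizer exists.
\item[(C)] $E=E_c-E_e$ with $E_c,E_e$ convex and differentiable, and
$U_i=X_p$, where $X_0=U_{i-1}$ and
$X_\nu+\tau\mu_iE_c'(X_\nu)=Y_i+\tau\mu_iE_e'(X_{\nu-1})$.
\end{enumerate}

\begin{theorem}\label{thm:var}
For every $p\ge2$, both methods satisfy \eqref{eq:lawpre} for all $\tau>0$.
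Method {\rm(M)} is a diagonally implicit Runge-Kutta method and {\rm(C)} is a
convex splitting Runge-Kutta method. Both have classical order at least $p$.
\end{theorem}

\begin{proof}
In case (C), $X_\nu$ minimizes the functional obtained from $\Phi_i$ by
linearizing $E_e$ at $X_{\nu-1}$. That functional lies above $\Phi_i$ and
equals it at $X_{\nu-1}$. So in both cases $\Phi_i(U_i)\le\Phi_i(U_{i-1})$,
which is \eqref{eq:stage}. With \eqref{eq:B}, this gives \eqref{eq:lawpre} as
before.

For the order, take smooth Lipschitz vector fields in finite dimensions and
exact initial data, so that $\delta=\tau^p$. The methods are the recursion
(a), (b), \eqref{eq:Ui} with $Z=0$ and $N_i=g_i$. The argument of
Section~\ref{sec:err} applies with $\hat G=v'$. The only change is that
$G(X_{\nu-1})$ in \eqref{eq:star} becomes $E_e'(X_{\nu-1})-E_c'(X_\nu)$ in case
(C). In case (M) it becomes $-E'(U_i)$, with $X_\nu=U_i$. This adds a term
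$C\tau\varepsilon_\nu$ on the right, which is absorbed for small $\tau$. At
$i=0$ the argument needs only $g_0-q^*(t_0)=O(\tau)$, which holds. Hence
\eqref{eq:levels} follows, and the local error is $O(\tau^{p+1})$.
\end{proof}

Each $Y_i$ is an affine combination of $u,U_0,\dots,U_{i-1}$. So (M) belongs to
the class of schemes in \cite{ZEG}, and Theorem~\ref{thm:var} answers the
question raised there. With $E_c(v)=\frac12\langle Lv,v\rangle$,
$E_e(v)=\frac\sigma2\|v\|^2-F(v)$ and $\sigma\ge\ell$, method (C) is a linear
implicit-explicit Runge-Kutta method of the kind studied in \cite{FTY}.

\begin{remark}
A scheme that is stable for $\tau\le\tau_0$ can be made formally unconditional
by running it with the shortened step $\tau(1+(\tau/\tau_0)^p)^{-1/p}$. That
device builds $\tau_0$ into the method and does not answer the questions
above. The coefficients constructed here depend only on $p$, or on $p$ and
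$\tau L$.
\end{remark}

\section{Summary}

The unconditional MPP and energy stability proved in \cite{XZ} at first order
hold at every order, with the same stabilizer and for all model parameters.
For the pACOK equation the error is $O(\tau^p+h^2)$ for smooth solutions. For
general gradient flows, unconditional decay of the original energy imposes no
order barrier on exponential, implicit-explicit, convex splitting or
minimizing movement Runge-Kutta methods.

The two schemes have different costs. Scheme I is easy to implement, but our
proof asks for a stabilizer of size $p^3\ell$. Scheme II keeps the stabilizer
$\ell$, but its number of stages is so large that it should be read as an
existence result. We have not optimized either bound, and we report no
numerical experiments. As in \cite{XZ}, the error constants come from
Gronwall's inequality and are not uniform in $\epsilon$. We do not know whether
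$O(p^2)$ stages suffice under \eqref{eq:ell}, or whether the cut-off can be
avoided.

\end{document}
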